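\documentclass{article}
\usepackage[paper=a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SMC}{\mathbf{SMC}(T)}
\newcommand{\V}{\mathcal V}
\newcommand{\Lay}{\mathcal L}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\val}{\operatorname{val}}

\title{Open-Graphs and Freeness, One Wire at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calculation with string diagrams is justified by a freeness theorem. In the
form given by Dixon and Kissinger, it says that acyclic open-graphs over a
signature, taken up to edge-homeomorphism, form the free symmetric monoidal
category on that signature. Their proof reduces it to the topological theorem
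of Joyal and Street. We give a short proof from the axioms. It rests on one
lemma: if the first input of a diagram is wired directly to its first output,
then every expression for the diagram equals one of the form $1\otimes f$. The
lemma lets us remove vertices and wires one at a time, and a single induction
gives the universal property. The proof uses no topology, no presentation of
the symmetric groups and no coherence theorem for symmetries, and it never
compares two orderings of the vertices.
\end{abstract}

\section{Introduction}

String diagrams describe a compound process by recording its parts and the
wires between them. A formula for the same process says more: it fixes an order
for the parts and a sequence of crossings that brings each wire to the right
place. Diagrams are useful because this extra information has no effect on the
value of the formula in a symmetric monoidal category.

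Dixon and Kissinger \cite{DK} represent diagrams over a signature $T$ by finite
\emph{open-graphs}, and assemble the acyclic ones into a category $\SMC$. Their
main theorem \cite[\S9.2 and Appendix A]{DK} is that $\SMC$ is the free
symmetric monoidal category on $T$. They prove it by realising open-graphs as
topological spaces and quoting \cite{JS}, where the real work is done.

That work normally has three parts. One knows from Mac Lane's coherence theorem
that a composite of symmetries depends only on its permutation. One then
evaluates a diagram by slicing it, and shows that different slicings agree.
Finally one checks that evaluation preserves composition and the tensor
product.

Here the three parts are replaced by one lemma and one induction. We consider
the pairs consisting of the graph and the value of an expression. These form a
symmetric monoidal category from the outset, so the only thing to prove is that
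each graph occurs in exactly one pair. The lemma says that a wire which meets no
vertex can be pulled out of any expression. Applied to the wires entering an
initial vertex, it brings that vertex to the start of the expression. Applied
when no vertices are left, it disposes of the permutation that remains. The
signature is arbitrary, and generators may have no inputs or no outputs.

Section \ref{sec:examples} shows the basic step in an example, and section
\ref{sec:related} compares earlier proofs. Section \ref{sec:graphs} recalls
$\SMC$ and removes its edge-points. The argument itself occupies sections
\ref{sec:lifts} and \ref{sec:free}. We close in section \ref{sec:conclusions},
and extend the result to non-strict categories in Appendix \ref{app:nonstrict}.

\section{Motivating Examples}\label{sec:examples}

Take three wires of type $x$, the crossings $s_1=\sigma_{x,x}\otimes1_x$ and
$s_2=1_x\otimes\sigma_{x,x}$, and an arrow $p:xx\to xx$. The equation
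\[ s_1\circ s_2\circ(p\otimes1_x)\circ s_2\circ s_1=1_x\otimes p \]
straightens the first wire:
\begin{center}
\begin{tikzpicture}[x=7mm,y=5mm,baseline=4mm]
\draw[very thick] (0,2)--(0.5,2)--(2.5,0)--(4.5,0)--(6.5,2)--(7,2);
\draw (0,1)--(0.5,1)--(1.5,2)--(5.5,2)--(6.5,1)--(7,1);
\draw (0,0)--(1.5,0)--(2.5,1)--(4.5,1)--(5.5,0)--(7,0);
\draw[fill=white] (3,0.7) rectangle (4,2.3);
\node at (3.5,1.5) {$p$};
\end{tikzpicture}
\quad$=$\quad
\begin{tikzpicture}[x=7mm,y=5mm,baseline=4mm]
\draw[very thick] (0,2)--(3,2);
\draw (0,1)--(3,1);
\draw (0,0)--(3,0);
\draw[fill=white] (1,-0.3) rectangle (2,1.3);
\node at (1.5,0.5) {$p$};
\end{tikzpicture}
\end{center}
The crossings that involve this wire disappear, and everything else is kept. If
$p$ is a generator, the equation slides a box past a wire. If $p$ is a crossing,
it is equivalent to the braid relation in the symmetric group. The calculation
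is the same in both cases, which is why permutations will need no separate
treatment.

Our second example shows where care is required. For a generator $e:I\to x$
with no inputs,
\[ (1_x\otimes e)\circ e=e\otimes e=(e\otimes1_x)\circ e, \]
although the diagrams $1_x\otimes e$ and $e\otimes1_x$ differ. So we cannot
simply cancel a generator from two expressions. We must remove the same
\emph{vertex} from both.

\section{Related Work}\label{sec:related}

The theorem is due in its topological form to Joyal and Street
\cite[Chapter 2]{JS}, who evaluate a diagram by slicing it into layers. The
closest combinatorial argument we know is that of Fiore and Devesas Campos
\cite{FD} for a related category of acyclic graphs. They define a value for each
topological sorting and prove that it does not depend on the sorting. Bonchi et
al.\ \cite{BGKSZ} obtain a hypergraph version by embedding the free category in
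one with Frobenius structure and identifying the image. Versions with
commutative comonoids or monoids are proved in \cite{FL,MPZ}. The treatments in
\cite{JS,FD,BGKSZ,MPZ} all take the case of permutations \cite{ML63} as known.
Free PROPs are also constructed from graphs in \cite{Hel,CFP}, and from a type
theory with normal forms in \cite{Shu}.

Our ingredients have familiar ancestors. The port graphs of section
\ref{sec:graphs} are a typed version of those in \cite[\S5.2.2]{FS}. Moving a
chosen step to one end of a derivation and then using induction is the usual
way to compare sequentialisations of a proof net; see \cite{Laf95}. Splitting
off one strand of a permutation is the coset decomposition of $S_n$ over
$S_{n-1}$, which underlies the canonical forms in \cite{Laf03}. Constructing a
homomorphism through its set of pairs is a standard device of algebra. What we
add is the way these are combined: the strand is split off \emph{in the presence
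of boxes}, so that one lemma handles both the crossings and the order of the
vertices.

\section{Open-Graphs and Port Graphs}\label{sec:graphs}

Fix a graphical signature $T:A\to O^*\times O^*$, and write $a:D\to C$ when
$T(a)=(D,C)$. We use $x,y$ for letters in $O$, capitals for words, and $I$ for
the empty word.

Until the appendix, symmetric monoidal categories and functors are strict. Thus
$\otimes$ is an associative and unital bifunctor, $\sigma$ is natural, and
\begin{equation}\label{eq:axioms}
\sigma_{Y,X}\circ\sigma_{X,Y}=1_{X\otimes Y},\qquad
\sigma_{U\otimes W,X}=(\sigma_{U,X}\otimes1_W)\circ(1_U\otimes\sigma_{W,X}).
\end{equation}
Taking $U=W=I$ in the second equation shows that $\sigma_{I,X}=1_X$.

We first recall the construction in \cite{DK}.

\begin{definition}[Open-Graphs]
The \emph{typegraph} of $T$ has points $O+A$. It has a loop at each $x\in O$
and, for each $a:D\to C$, an edge $D_i\to a$ for each position of $D$ and an
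edge $a\to C_j$ for each position of $C$. An \emph{open-graph} is a finite
directed graph with a map to the typegraph, subject to two conditions. A point
over $O$, called an \emph{edge-point}, has at most one in-edge and at most one
out-edge. The edges at a point over $A$, called a \emph{vertex}, map bijectively
to the edges at its image. Edge-points with no in-edge are \emph{inputs}, and
those with no out-edge are \emph{outputs}.
\end{definition}

\begin{definition}[The Category $\SMC$]
A \emph{cospan} $X\to Y$ is an open-graph with no isolated edge-points, whose
inputs and outputs are ordered so that their types spell $X$ and $Y$. Cospans
are composed by gluing outputs to inputs, and tensored by disjoint union. The
arrows of $\SMC$ are the acyclic cospans, up to isomorphism and
\emph{edge-homeomorphism}. On acyclic graphs this is the equivalence generated
by three kinds of rule, matched injectively:
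\begin{itemize}
\item $H_L$ shortens a path of three edge-points to a path of two;
\item $H_S$ and $H_T$ match a vertex with all its neighbours, and shorten a path
of two edge-points just after it, or just before it, to a single point.
\end{itemize}
Identities and symmetries consist of disjoint edges.\footnote{In \cite{DK} they
are written with isolated points in place of these edges. Up to
edge-homeomorphism, the two forms have the same effect under composition.}
\end{definition}

Since edge-homeomorphism only changes the lengths of wires, it is convenient to
forget those lengths.

\begin{definition}[Port Graphs]
A \emph{port graph} $G:X\to Y$ has a finite set of vertices labelled in $A$. A
vertex labelled $a:D\to C$ has an \emph{in-port} for each position of $D$ and an
\emph{out-port} for each position of $C$. The positions of $X$ and $Y$ are the
\emph{inputs} and \emph{outputs}. The remaining datum is a type-preserving
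bijection
\[ \{\text{inputs}\}+\{\text{out-ports}\}\longrightarrow
   \{\text{outputs}\}+\{\text{in-ports}\}, \]
whose pairs are called \emph{wires}. The wires between vertices must form no
directed cycle. An isomorphism is a renaming of the vertices.
\end{definition}

Let $G$ and $H$ have disjoint sets of vertices. Then $G\otimes H$ places them
side by side. If $G:X\to Y$ and $H:Y\to Z$, then $H\circ G$ joins, for each
position of $Y$, the wire of $G$ that ends there to the wire of $H$ that starts
there. No wire leads from a vertex of $H$ back to one of $G$, so the result is
acyclic. Identities and symmetries have no vertices, and $a\in A$ gives a port
graph $a:D\to C$ with one vertex. The two sides of each symmetric monoidal axiom
have the same vertices and the same wires. Hence the axioms hold, and they hold
without renaming any vertex.

\begin{lemma}\label{lem:ports}
The arrows of $\SMC$ correspond bijectively to isomorphism classes of port
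graphs. The correspondence preserves generators, identities, symmetries,
$\circ$ and $\otimes$.
\end{lemma}

\begin{proof}
In an acyclic cospan, the edge-points fall into disjoint maximal paths. Each
path has a single type, starts at an input or out-port, and ends at an output or
in-port. Taking these paths as wires gives a port graph, which is unchanged by
the three rules.

Conversely, a port graph comes from a \emph{minimal} cospan, unique up to
isomorphism, with two edge-points on each wire from an input to an output and
one on every other wire. A cospan that is not minimal can be shortened. Use
$H_L$ on a wire with at least three points, and $H_S$ or $H_T$ on a wire with
two points that meets a vertex $v$. The latter match is injective because no
wire runs from $v$ to itself. So every acyclic cospan is equivalent to the
minimal cospan of its port graph. Finally, gluing cospans concatenates their
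paths, which is composition of port graphs; the other operations correspond by
definition.
\end{proof}

From now on we write arrows of $\SMC$ as port graphs.

\section{Layers and Lifts}\label{sec:lifts}

Fix a symmetric monoidal category $\V$ and a \emph{monoidal prefunctor}
$F:T\to\V$. This consists of a monoid homomorphism $O^*\to\operatorname{ob}\V$
and an arrow $Fa:FD\to FC$ for each $a:D\to C$.

Consider the category whose objects are words and whose arrows $X\to Y$ are the
pairs
\[ (G:X\to Y\text{ in }\SMC,\quad \varphi:FX\to FY\text{ in }\V). \]
It is symmetric monoidal, with all structure defined componentwise. We
abbreviate the pair $(a,Fa)$ to $a$.

\begin{definition}[Layers]
A \emph{box layer} is a pair of the form $1_U\otimes a\otimes1_W$ with $a\in A$.
A \emph{swap layer} is one of the form $1_U\otimes\sigma_{x,y}\otimes1_W$ with
$x,y\in O$. Let $\Lay$ be the subcategory consisting of all identities and all
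composites of layers.
\end{definition}

The subcategory $\Lay$ is closed under $\otimes$, since
$f\otimes g=(f\otimes1)\circ(1\otimes g)$ and a layer tensored with an identity
is a layer. It contains every $\sigma_{X,Y}$ by \eqref{eq:axioms}. So $\Lay$ is
symmetric monoidal, and the two projections are symmetric monoidal functors
\[ \SMC\xleftarrow{\ \gr\ }\Lay\xrightarrow{\ \val\ }\V. \]

\begin{definition}[Lifts]
A \emph{lift} of a port graph $G$ is an arrow $f$ of $\Lay$ such that $\gr f$ is
the class of $G$.
\end{definition}

We now describe the lifts of a port graph in terms of the lifts of a smaller
one.

\subsection{Removing a Wire}

\begin{lemma}\label{lem:wire}
The lifts of $1_x\otimes G$ are exactly the arrows $1_x\otimes f'$, where $f'$
is a lift of $G$.
\end{lemma}

\begin{proof}
Every such arrow is a lift. Conversely, let $f=l_n\circ\dots\circ l_1$ be a lift
of $1_x\otimes G$, written as a composite of layers. Follow the wire that starts
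at the first input; it passes through every layer without meeting a vertex.
Write the word reached after $i$ layers as $U_i\,x\,W_i$, with the wire at the
displayed $x$, and put
\[ \rho_i:=\sigma_{U_i,x}\otimes1_{W_i}\;:\;U_i\,x\,W_i\to x\,U_iW_i. \]
We claim that for each $i\geq1$ there is $l_i'$ in $\Lay$ with
\begin{equation}\label{eq:step}
\rho_i\circ l_i=(1_x\otimes l_i')\circ\rho_{i-1}.
\end{equation}

If the wire takes no part in the box or swap of $l_i$, then
$l_i=p\otimes1_x\otimes q$, where $p:U_{i-1}\to U_i$ and $q:W_{i-1}\to W_i$ are
layers or identities. Naturality of $\sigma$ gives \eqref{eq:step} with
$l_i'=p\otimes q$.

Otherwise $l_i$ swaps the wire with a neighbour $y$, and we take $l_i'$ to be
the identity. If the wire moves left, then
$l_i=1_U\otimes\sigma_{y,x}\otimes1_W$, and by \eqref{eq:axioms}
\[ \rho_i\circ l_i
 =(\sigma_{U,x}\otimes1_{yW})\circ(1_U\otimes\sigma_{y,x}\otimes1_W)
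 =\sigma_{Uy,x}\otimes1_W=\rho_{i-1}. \]
If it moves right, the same calculation for $l_i^{-1}$ gives
$\rho_{i-1}\circ l_i^{-1}=\rho_i$. This proves the claim.

The words $U_0$ and $U_n$ are empty, so $\rho_0$ and $\rho_n$ are identities.
Chaining the equations \eqref{eq:step} gives $f=1_x\otimes f'$ with
$f'=l_n'\circ\dots\circ l_1'$. Deleting the first wire from
$1_x\otimes\gr f'=1_x\otimes G$ shows that $f'$ is a lift of $G$.
\end{proof}

\subsection{Removing a Vertex}

\begin{definition}[Leading Vertex]
Let $G:DZ\to Y$ be a port graph. A vertex $v$ labelled $a:D\to C$ is
\emph{leading} if its $i$th in-port is wired to the $i$th input, for each
position $i$ of $D$. In that case $G-v:CZ\to Y$ is obtained by deleting $v$ and
those wires, and turning the out-ports of $v$ into the first inputs.
\end{definition}

\begin{lemma}\label{lem:vertex}
If $v$ is leading, the lifts of $G$ are exactly the arrows
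$f'\circ(a\otimes1_Z)$, where $f'$ is a lift of $G-v$.
\end{lemma}

\begin{proof}
Every such arrow is a lift, because $G=(G-v)\circ(a\otimes1_Z)$. Conversely,
write a lift $f$ as a composite of layers, and fix an isomorphism of the
resulting port graph with $G$. One of the box layers supplies $v$, so
$f=g\circ(1_U\otimes a\otimes1_W)\circ h$. By naturality,
$1_U\otimes a=\sigma_{C,U}\circ(a\otimes1_U)\circ\sigma_{U,D}$. Absorbing these
symmetries into $g$ and $h$, we may assume that $U$ is empty. We then have
\[ f=g\circ(a\otimes1_W)\circ h,\qquad G=K\circ(a\otimes1_W)\circ H, \]
where $g$ and $h$ are lifts of $K$ and $H$, and the vertex displayed in $G$ is
$v$.

Since $v$ is leading, $H$ wires its $i$th input to its $i$th output for each
position $i$ of $D$. That is, $H=1_D\otimes H'$. Applying Lemma \ref{lem:wire}
once for each letter of $D$ gives $h=1_D\otimes h'$, with $h'$ a lift of $H'$.
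Now bifunctoriality of $\otimes$ gives
\[ f=g\circ(1_C\otimes h')\circ(a\otimes1_Z),\qquad
   G=K\circ(1_C\otimes H')\circ(a\otimes1_Z). \]
The displayed vertex is still $v$. Hence $G-v=K\circ(1_C\otimes H')$, and
$f'=g\circ(1_C\otimes h')$ is a lift of it.
\end{proof}

\section{Free Monoidal Categories}\label{sec:free}

\begin{theorem}\label{thm:lift}
Every port graph has exactly one lift.
\end{theorem}

\begin{proof}
We use induction on the number of vertices plus the number of wires. A lift of
the empty port graph has no box layers, and no swap layer starts at the empty
word. So its only lift is $1_I$.

Let $G$ be non-empty. We may reorder its inputs freely. Indeed, a reordering is
a product of adjacent transpositions, and a swap layer $s$ is invertible in
$\Lay$, so $f\mapsto f\circ s$ is a bijection from the lifts of $G$ to those of
$G\circ\gr s$.

If $G$ has a vertex, then by acyclicity it has a vertex $v$ whose in-ports are
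all wired to inputs. Reorder the inputs so that $v$ is leading. The smaller
graph $G-v$ has exactly one lift, and so does $G$ by Lemma \ref{lem:vertex}.

If $G$ has no vertex, reorder the inputs so that the first input is wired to the
first output. Then $G=1_x\otimes G'$. The smaller graph $G'$ has exactly one
lift, and so does $G$ by Lemma \ref{lem:wire}.
\end{proof}

\begin{theorem}[Freeness]\label{thm:free}
For every symmetric monoidal category $\V$ and monoidal prefunctor $F:T\to\V$,
there is exactly one symmetric monoidal functor $\hat F:\SMC\to\V$ that agrees
with $F$ on objects and on generators.
\end{theorem}

\begin{proof}
The functor $\gr$ is the identity on objects, and it is bijective on arrows by
Theorem \ref{thm:lift}. So it is an isomorphism of symmetric monoidal
categories, and $\hat F:=\val\circ\gr^{-1}$ extends $F$. For any other extension
$F'$, the functors $F'\circ\gr$ and $\val$ agree on objects and layers. They are
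therefore equal, and $F'=\hat F$.
\end{proof}

\begin{remark}
Taking $A$ to be empty gives the strict form of Mac Lane's theorem that a
composite of symmetries is determined by its permutation. Here that theorem is a
special case of the result, and was not used to prove it.
\end{remark}

\section{Conclusions and Further Work}\label{sec:conclusions}

We have derived the freeness of $\SMC$ directly from the symmetric monoidal
axioms. The calculation with symmetries is concentrated in equation
\eqref{eq:step}, which says how one wire passes one layer. Two expressions with
the same graph are shown to be equal by removing the same vertex or wire from
each.

The proof is constructive and needs only finite lists and bijections, so it may
be a convenient starting point for a formalisation. It does not cover the traced
case conjectured in \cite{DK}, because a graph with cycles need not have a
vertex that can be made leading. Freeness of string diagrams in that setting is
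proved by Kissinger \cite{Kis}. It would be interesting to know whether a version
of Lemma \ref{lem:wire} shortens that argument too.

\appendix

\section{Proof of Freeness for Non-Strict Targets}\label{app:nonstrict}

The prefunctors of \cite{DK} are monoid homomorphisms on objects, and literal
uniqueness of $\hat F$ refers to strict functors. For a non-strict $\V$, the
appropriate statement is an equivalence of categories. We deduce it from Theorem
\ref{thm:free} and coherence for plain monoidal categories
\cite[\S VII.2]{ML98}: between two bracketings of the same word, possibly with
units inserted, all formal composites of associators, unitors, their inverses
and their tensor products with identities are equal. This result does not
involve symmetries.

\begin{definition}[Interpretations]
Given objects $Fx$ of $\V$ for $x\in O$, write $F[X]$ for the left-bracketed
tensor product along a word $X$, with $F[I]$ the unit. An \emph{interpretation}
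of $T$ consists of such objects and an arrow $Fa:F[D]\to F[C]$ for each
$a:D\to C$. A \emph{map} $F\to F'$ is a family $\theta_x:Fx\to F'x$ with
$\theta[C]\circ Fa=F'a\circ\theta[D]$ for each $a$, where $\theta[X]$ is the
corresponding tensor product of the $\theta_x$.
\end{definition}

The structure maps of a strong symmetric monoidal functor $M:\SMC\to\V$ give
isomorphisms $m_X:M[X]\to MX$. The \emph{restriction} of $M$ is the
interpretation with objects $Mx$ and arrows $m_C^{-1}\circ Ma\circ m_D$.

\begin{theorem}
Let $\V$ be any symmetric monoidal category. Restriction, from strong symmetric
monoidal functors $\SMC\to\V$ and monoidal natural transformations to
interpretations and their maps, is surjective on objects and fully faithful. In
particular, every interpretation has an extension, unique up to a unique
monoidal isomorphism that is the identity on letters.
\end{theorem}

\begin{proof}
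Given $F$, let $\mu_{X,Y}:F[X]\otimes F[Y]\to F[XY]$ be the canonical
rebracketing. Let $\V_F$ have words as objects and $\V(F[X],F[Y])$ as hom-sets,
with tensor product and symmetry obtained from those of $\V$ by conjugating with
$\mu$. By coherence, $\V_F$ is a strict symmetric monoidal category. The functor
$E:\V_F\to\V$ sending $X$ to $F[X]$ is strong symmetric monoidal, with structure
maps $\mu$. Theorem \ref{thm:free} gives a strict functor $\hat F:\SMC\to\V_F$
that fixes objects and sends $a$ to $Fa$. The restriction of $E\circ\hat F$ is
$F$.

Now let $M$ and $N$ be strong symmetric monoidal functors, with isomorphisms
$m_X$ and $n_X$. A monoidal transformation $\theta:M\to N$ must satisfy
\[ \theta_X=n_X\circ\theta[X]\circ m_X^{-1}, \]
so restriction is faithful. Conversely, given a map between the restrictions,
define $\theta_X$ by this formula. The associativity and unit axioms for $M$ and
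$N$ show that $\theta$ commutes with their structure maps. Hence the arrows at
which $\theta$ is natural are closed under $\otimes$ as well as $\circ$. They
include the identities, the symmetries (as $M$ and $N$ are symmetric) and the
generators (by hypothesis). By Theorem \ref{thm:lift}, every arrow of $\SMC$ is
built from these. So $\theta$ is natural, and restriction is full.
\end{proof}

\end{document}
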